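# An index theorem for the collapses of nonlocal multi-component nonlinear Schrödinger equations on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the singularities of solutions of the $\mathcal{PT}$-symmetric multi-component nonlinear Schrödinger (NLS) equations on symmetric spaces of types **A.III** and **BD.I**. The initial data are Schwartz functions, are not assumed small, and may contain both solitons and radiation. Under explicit conditions on the scattering data, all late collapses lie within a bounded distance of the soliton rays, and the signed number of collapses is given by an exact formula. The formula contains an integer: the defect between the first moment of the initial density and a functional of the scattering data. If this integer is nonzero, even a soliton-free solution blows up. We show that it takes arbitrarily large values on open sets of data.

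## 1. Introduction

The nonlocal NLS equation

$$
iq_t+q_{xx}+2\beta\,q^2(x,t)\,\overline{q(-x,t)}=0,\qquad \beta=\pm1, \tag{1}
$$

was introduced and integrated by Ablowitz and Musslimani [1]. Its conserved quantities are not positive. Its one-soliton solutions generically collapse, and they can be arbitrarily small in $H^1$ [9].

Multi-component NLS equations are attached to Hermitian symmetric spaces [8], the best known being the Manakov and Kulish–Sklyanin [12] models. Their nonlocal reductions were studied by Gürses [11] and by Grahovski, Mustafa and Susanto [10]. The latter authors set up the direct scattering problem for types **A.III** and **BD.I** and gave one- and two-soliton expressions. They proposed that regularity is decided by a count: a two-soliton should be regular when each half-plane contains two of its eigenvalues.

Much more is now known for the scalar equation. Yang [20] found its $N$-solitons, and his examples collapse repeatedly although the two half-planes contain equally many eigenvalues. Global existence for small localized data is proved in [14, 17, 18, 22], and long-time asymptotics in [13, 16]. The work closest to ours is that of Rybalko and Shepelsky [17]. They continue small perturbations of scalar multi-solitons beyond blow-up and describe the blow-up set implicitly through a Riemann–Hilbert problem. To our knowledge, no result counts the singularities of a solution that contains radiation, even for (1).

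Here we obtain such a count for any number of components. Its simplest case reads as follows. Suppose that the datum $q_0$ of (1) has no eigenvalues, and that the off-diagonal scattering coefficients satisfy $b^+b^-\notin[1,\infty)$. Then the signed number of collapses in $t>0$ is

$$
N=\frac1{4\pi^2}\int_{\mathbb R}\operatorname{Log}(1-b^+b^-)\,\frac{\partial_\lambda b^-}{b^-}\,d\lambda-\frac{\beta}{2\pi i}\int_{\mathbb R}x\,q_0(x)\overline{q_0(-x)}\,dx . \tag{2}
$$

Thus the right-hand side is an integer, and it must vanish if the solution is global. In the general formula, Wiener–Hopf determinants and soliton terms are added.

The proof does not use steepest descent. It adapts two ideas from the theory of Toeplitz operators: local principles for sequences of operators [4], and the splitting of a Szegő limit into boundary determinants [7, 19]. For tau functions as Hankel or Toeplitz determinants see [5, 15].

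Section 2 fixes the equations and reductions. Section 3 recalls the scattering problem and introduces the tau function. Section 4 contains the theorem, its proof and examples.

## 2. Preliminaries

### 2.1. Lax operator and general form of the equations

For type **A.III** we take

$$
L=i\partial_x+Q-\lambda J,\qquad Q=\begin{pmatrix}0&q^+\\ q^-&0\end{pmatrix},\qquad J=\tfrac12\operatorname{diag}(1_s,-1_p),
$$

where $q^+$ is $s\times p$ and $q^-$ is $p\times s$. The flow with dispersion law $\lambda^2J$ is

$$
iq^+_t+q^+_{xx}+2q^+q^-q^+=0,\qquad -iq^-_t+q^-_{xx}+2q^-q^+q^-=0. \tag{3}
$$

We write $\theta=\lambda x+\lambda^2t$, and a prime denotes $\partial_\lambda$. The Schwartz class is $\mathcal S$, and $\operatorname{Log}$ is the principal logarithm.

### 2.2. Nonlocal reductions

Let $B=\operatorname{diag}(B_+,B_-)$ be Hermitian and invertible. The nonlocal reduction is

$$
Q(x,t)=-B\,Q(-x,t)^\dagger B^{-1}. \tag{4}
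$$

**Example A (Manakov model).** For $s=1$ and $B=\operatorname{diag}(1,-\beta)$ we get $q^-(x)=\beta\,q^+(-x)^\dagger$, with any invertible Hermitian $\beta$. The case $p=1$, $\beta=\pm1$ is (1).

**Example B (Kulish–Sklyanin model).** For type **BD.I** the fields $\mathbf q^\pm$ have $2r-1$ components, and

$$
\pm i\mathbf q^\pm_t+\mathbf q^\pm_{xx}+2(\mathbf q^+,\mathbf q^-)\mathbf q^\pm-(\mathbf q^\pm,s_0\mathbf q^\pm)\,s_0\mathbf q^\mp=0 .
$$

Here $(\cdot,\cdot)$ is bilinear and $s_0$ is a real symmetric involution. Choose Clifford matrices of size $2^{r-1}$ with $\gamma(v)^2=\frac12(v,s_0v)$ and $\gamma(v)^\dagger=\gamma(s_0\bar v)$. Then

$$
\gamma(v)\gamma(w)\gamma(v)=(v,s_0w)\gamma(v)-\tfrac12(v,s_0v)\gamma(w).
$$

Hence $q^+=\gamma(\mathbf q^+)$, $q^-=\gamma(s_0\mathbf q^-)$ turns the model into (3). This is its spinor representation.

Let $\mathbf q^-(x)=\beta\,\overline{\mathbf q^+(-x)}$, where $\beta$ is a real symmetric involution commuting with $s_0$. Then $\gamma(\beta v)=\pm\Gamma\gamma(v)\Gamma^{-1}$, where $\Gamma$ is a Hermitian multiple of a product of Clifford matrices. So this reduction has the form (4), and both types can be treated together.

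## 3. Scattering transform for $L(\lambda)$

### 3.1. Jost solutions and scattering data

Let $Q_0\in\mathcal S$ satisfy (4). The Jost solutions $\psi=(\psi_1,\psi_2)$ and $\phi=(\phi_1,\phi_2)$ behave like $e^{-i\lambda xJ}$ at $+\infty$ and $-\infty$ respectively. They are related by

$$
\phi=\psi T,\qquad T=\begin{pmatrix}a^+&-b^-\\ b^+&a^-\end{pmatrix},\qquad \rho^\pm=b^\pm(a^\pm)^{-1}.
$$

We assume:

**(A0)** $\det a^\pm$ has no real zeros, and the poles of $(a^\pm)^{-1}$ in $\mathbb C_\pm$ are simple.

Then $\rho^\pm\in\mathcal S$ and there are finitely many poles. At a pole,

$$
\operatorname{Res}\phi_1(a^+)^{-1}=i\psi_2C\qquad\text{or}\qquad \operatorname{Res}\phi_2(a^-)^{-1}=i\psi_1C .
$$

Split each norming matrix $C$ into $\operatorname{rank}C$ products $v_jw_j$ of a column and a row, and repeat the eigenvalue accordingly. This gives eigenvalues $\lambda_j$, $j\in I=I^+\cup I^-$. Put $\sigma_j=\pm1$ for $j\in I^\pm$, and $\eta_j=|\operatorname{Im}\lambda_j|$. Define

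$$
E_j=e^{i\sigma_j\theta(\lambda_j)},\qquad F^\pm(x,t)=\frac1{2\pi}\int\rho^\pm e^{\pm i\theta}d\lambda+\sum_{j\in I^\pm}v_jw_jE_j .
$$

Note that $|E_j|=e^{-\eta_j(x+2t\operatorname{Re}\lambda_j)}$.

### 3.2. Fundamental analytic solutions and the tau function

Let $H^\pm$ be the operators on $L^2(\mathbb R_+)$ with kernels $F^\pm(x+y+z,t)$. They are of trace class. Put

$$
\tau(x,t)=\det(1+H^+H^-).
$$

We use the standard matrix Marchenko theory [2, 3, 6, 15, 21], which needs no symmetry. The Marchenko equations are

$$
\begin{aligned}
A_1(y)+\tbinom01F^+(x+y)+\int_0^\infty A_2(z)F^+(x+y+z)\,dz&=0,\\
A_2(y)-\tbinom10F^-(x+y)-\int_0^\infty A_1(z)F^-(x+y+z)\,dz&=0 .
\end{aligned} \tag{5}
$$

They are uniquely solvable exactly when $\tau\neq0$. Set

$$
\xi_1=\tbinom10+\int_0^\infty A_1e^{-i\lambda y}dy,\qquad \xi_2=\tbinom01+\int_0^\infty A_2e^{i\lambda y}dy,
$$

$$
M^+=(\xi_1+\xi_2\rho^+e^{i\theta},\ \xi_2),\qquad M^-=(\xi_1,\ \xi_2-\xi_1\rho^-e^{-i\theta}).
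$$

We need the following known facts.

1. The functions $M^\pm$ continue meromorphically to $\mathbb C_\pm$, with $\det M=1$ and $M=1+M_1/\lambda+\dots$. The jump and residue conditions say that $\Psi=Me^{-i\theta J}M(0,0,\lambda)^{-1}$ is entire.
2. On $\{\tau\ne0\}$, the potential $Q=[J,M_1]$ is a smooth solution of (3), and $L\,Me^{-i\theta J}=0$. It decays rapidly with all derivatives as $x\to+\infty$, locally uniformly in $t$.
3. The Jost solutions of $Q_0$ satisfy (5) at $t=0$ for every $x$. Those of a Schwartz solution of (3) with datum $Q_0$ satisfy it at every time.

The kernel of $\partial_x(H^+H^-)$ is $-F^+(x+y)F^-(x+z)$. Therefore $\partial_x\log\tau$ is the trace of the upper block of $A_1(0)$. The $\lambda^{-1}$ term of the Lax equation then gives the usual identity

$$
\partial_x^2\log\tau=\operatorname{tr}q^+q^- . \tag{6}
$$

**Proposition.**

(a) $\tau(x,0)$ has no real zeros, and $\log\tau(x,0)=\int_x^\infty(y-x)\operatorname{tr}q_0^+q_0^-\,dy$. Likewise, $\tau\ne0$ for as long as a Schwartz solution with datum $Q_0$ exists.

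(b) $Q$ satisfies (4) wherever $\tau(\pm x,t)\ne0$. In Example B it keeps the Kulish–Sklyanin form.

(c) Suppose that $\tau\neq0$ for $0\le t<t_*$ and that $\tau(x_0,t_*)=0$. Then $Q$ is the Schwartz solution on $[0,t_*)$, and it is unbounded as $t\uparrow t_*$.

*Proof.* (a) On the largest half-line $(x_1,\infty)$ where $\tau(x,0)\neq0$ we have $Q=Q_0$, and we can integrate (6) twice. If $x_1$ were finite, the integral would be finite there, so that $\tau(x_1,0)\ne0$. Hence $x_1=-\infty$. The same argument applies at later times.

(b) Put $M^\sharp(x,t,\lambda)=B[M(-x,t,-\bar\lambda)^\dagger]^{-1}B^{-1}$. At $t=0$, both $M$ and $M^\sharp$ give solutions of the same spectral problem, and both are bounded in $x$. Hence $M^\sharp=M\Delta(\lambda)$ at $t=0$, with $\Delta$ block diagonal and $\Delta(\infty)=1$.

For general $t$, the function $M^\sharp\Delta^{-1}M^{-1}=\Psi^\sharp\Psi^{-1}$ is entire and tends to $1$. So $M^\sharp=M\Delta$ for all $t$, which gives (4).

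In Example B, $M(0,0,\lambda)$ lies in the spin group. For any tensor $v$ fixed by that group, $Mv=\Psi v$ is entire and tends to $v$, so $Mv=v$. Thus $M$ stays in the group.

(c) By (4), decay at $+\infty$ implies decay at $-\infty$. If $Q$ were bounded, (6) would keep $\tau(x_0,t)$ away from zero. ∎

The zeros of $\tau$ are therefore the collapses. As in [17], the formula $Q=[J,M_1]$ continues the solution past them.

## 4. The number of collapses

### 4.1. The index theorem

We identify a function $f(\lambda)$ with the convolution operator on $L^2(\mathbb R)$ whose kernel is $\check f(y-z)$, where $\check f(y)=\frac1{2\pi}\int fe^{i\lambda y}d\lambda$. Let $P$ be multiplication by $1_{y>0}$, let $P^\perp=1-P$, and let $\chi_k(\lambda)=1_{\lambda<k}$. The operator $PfP^\perp$ is of trace class and depends continuously on $f\in\mathcal S$. It is compact if $f$ is continuous on $\mathbb R\cup\{\infty\}$.

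**The radiation.** We assume:

**(A1)** For real $\lambda$, the matrix $\rho^+\rho^-$ has no eigenvalue in $(-\infty,-1]$.

**(A2)** For $-\infty<k\le+\infty$, the following Wiener–Hopf operators are invertible:

$$
W_k^+=1+P\chi_k\rho^+\rho^-P,\qquad W_k^-=1+P^\perp\chi_k\rho^-\rho^+P^\perp .
$$

Condition (A1) is the matrix form of the condition used in [16]. Both conditions hold if the matrices $1+\rho^\pm\rho^\mp$ have positive definite Hermitian parts. For $s=p=1$, (A1) implies (A2), by the Gohberg–Krupnik criterion and Coburn's lemma [4].

Put $\ell^\pm=\operatorname{Log}(1+\rho^\pm\rho^\mp)$ and $g(z)=z^{-1}\operatorname{Log}(1+z)$. Define

$$
\kappa(\rho^\pm)=\frac1{2\pi i}\int\operatorname{tr}\big[\rho^+g(\rho^-\rho^+)(\rho^-)'\big]d\lambda,\qquad \mathcal E(\rho^\pm)=\mathcal E_P(\ell^+)\,\mathcal E_{P^\perp}(\ell^-).
$$

Here, for $\mathsf P=P$ or $P^\perp$, the number $\mathcal E_{\mathsf P}(\ell)$ is the Fredholm determinant of

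$$
\big(1+\mathsf P(e^\ell-1)\mathsf P\big)e^{-\mathsf P\ell\mathsf P}=1+\int_0^1\mathsf P(e^{\alpha\ell}-1)\mathsf P^\perp\ell\,\mathsf P\,e^{-\alpha\mathsf P\ell\mathsf P}d\alpha . \tag{7}
$$

Identity (7) follows by replacing $\ell$ with $\alpha\ell$ on the left and differentiating in $\alpha$. It shows that the determinant exists.

Fix a smooth function $0\le m_*\le1$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[-\frac12,\infty)$. Put

$$
m_k(\lambda)=m_*\big((\lambda-k)/\varepsilon\big),\qquad \mathcal E(k)=\mathcal E(m_k\rho^\pm).
$$

This function of $k$ is continuous on $[-\infty,\infty]$, and $\mathcal E(-\infty)=1$. We shall see that it has no zeros when $\varepsilon$ is small.

**The solitons.** Let $\mathcal R^\pm_k$ be the inverses of $W^\pm_k$ on their half-lines, the second one carried to $\mathbb R_+$ by $y\mapsto-y$. Put

$$
\mathbf v_j(y)=v_je^{i\sigma_j\lambda_jy},\qquad \mathbf w_j(y)=w_je^{i\sigma_j\lambda_jy},\qquad \langle\mathbf w,\mathbf v\rangle=\int_0^\infty\mathbf w\mathbf v\,dy .
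$$

Define a matrix $G(k)$, indexed by $I$, by

$$
G_{ij}(k)=\pm\langle\mathbf w_i,\mathcal R_k^\pm\mathbf v_j\rangle\quad(j\in I^\pm,\ i\in I^\mp),
$$

with all other entries zero. We write $G_S$ for its principal submatrices and $E_S=\prod_{j\in S}E_j$.

Let $\zeta_1<\dots<\zeta_d$ be the distinct real parts of the eigenvalues, and put $\zeta_0=-\infty$, $\zeta_{d+1}=+\infty$. Set

$$
I_\nu=\{j:\operatorname{Re}\lambda_j=\zeta_\nu\},\qquad S_\nu=I_1\cup\dots\cup I_\nu,\qquad D_\nu(k)=\det G_{S_\nu}(k),\qquad D_0=1 .
$$

Our last assumption is:

**(A3)** $D_\nu(k)\ne0$ for $\zeta_\nu\le k\le\zeta_{\nu+1}$ and $1\le\nu\le d$.

It is empty if there are no eigenvalues. A minor $\det G_S$ vanishes unless $S$ contains equally many upper and lower eigenvalues. So (A3) requires this balance on each vertical line.

To the $\nu$-th line we attach the number and the function

$$
\Omega_\nu=\sum_{j\in I_\nu}\sigma_j\eta_j^2,\qquad 
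f_\nu(y,t)=\sum_{S\subset I_\nu}\det G_{S_{\nu-1}\cup S}(\zeta_\nu)\prod_{j\in S}e^{-\eta_jy-i\sigma_j\eta_j^2t}.
$$

When $f_\nu(\cdot,t)$ has no real zeros, we follow a continuous branch of its logarithm and set

$$
\Lambda_\nu(t)=\lim_{y\to-\infty}\Big(\log f_\nu(y,t)+y\sum_{j\in I_\nu}\eta_j\Big)-\log f_\nu(+\infty,t).
$$

Finally, with brackets denoting increments of continuous branches, put

$$
\mathcal X=\kappa(\rho^\pm)+\big[\log\mathcal E(k)\big]_{-\infty}^{+\infty}+\sum_{\nu=1}^d\big[\log D_\nu(k)\big]_{\zeta_\nu}^{\zeta_{\nu+1}} .
$$

**The count.** Call a time $t$ *regular* if $\tau(\cdot,t)$ has no zeros. For such $t$, let $N(t)$ be the Brouwer degree of $\tau$ on $[-x_0,x_0]\times[0,t]$, with $x_0$ large. This is the signed number of collapses up to time $t$. A nondegenerate zero contributes $\operatorname{sign}\operatorname{Im}(\bar\tau_x\tau_t)$.

**Theorem.** Assume (A0)–(A3) and fix a sufficiently small $\varepsilon$. There are $t_0$ and $R$ with the following properties.

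(i) The zeros of $\tau$ in any bounded interval of times $t\ge0$ form a bounded set. All zeros with $t\ge t_0$ lie in the strips $|x+2\zeta_\nu t|\le R$.

(ii) For every $\delta>0$ there is $t_\delta$ such that, if $t\ge t_\delta$ and $|f_\nu(y,t)|\ge\delta$ for all $y$ and $\nu$, then $t$ is regular and

$$
2\pi i\,N(t)=\mathcal X-\int_{\mathbb R}x\operatorname{tr}q_0^+q_0^-\,dx+\sum_{\nu=1}^d\big(\Lambda_\nu(t)+i\Omega_\nu t\big). \tag{8}
$$

(iii) As $t\to\infty$ through regular times, $N(t)=\frac t{2\pi}\sum_\nu\Omega_\nu+O(1)$. If $\Omega_\nu\neq0$, then the $\nu$-th strip contains a collapse in every time interval of a certain fixed length after $t_0$.

Together with the Proposition, this gives a blow-up criterion.

**Corollary.** Under (A0)–(A3), the Schwartz solution blows up at a finite positive time if some $\Omega_\nu\neq0$. It also does so if the right-hand side of (8) is nonzero at a time covered by (ii). In the absence of eigenvalues, all collapses with $t>0$ lie in a bounded region, and their signed number is

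$$
N=\frac1{2\pi i}\Big(\mathcal X-\int x\operatorname{tr}q_0^+q_0^-\,dx\Big).
$$

### 4.2. The continuous spectrum

Let $H_0^\pm$ be the parts of $H^\pm$ that come from $\rho^\pm$. Put

$$
u=e^{i\theta},\qquad \Pi=uP^\perp u^{-1},\qquad \tilde\Pi=u^{-1}Pu .
$$

Up to the reflection $y\mapsto-y$, we have $H_0^+=P\rho^+uP^\perp$ and $H_0^-=P^\perp u^{-1}\rho^-P$. Hence

$$
H_0^+H_0^-=P\rho^+\Pi\rho^-P,\qquad H_0^-H_0^+\simeq P^\perp\rho^-\tilde\Pi\rho^+P^\perp .
$$

We use two types of *escaping sequences* $(x_n,t_n)$, with $t_n\ge0$.

- Type I: $t_n\to\infty$ and $k_n=-x_n/2t_n\to k\in[-\infty,\infty]$.
- Type II: $t_n$ is bounded and $x_n\to-\infty$. Here we put $k=+\infty$.

Uniform statements are proved by passing to such sequences. The index $n$ is usually omitted.

**Lemma 1.** Along an escaping sequence, $u\to0$ weakly, and $\Pi,\tilde\Pi\to\chi_k$ strongly. Let $f_n$ be bounded in $\mathcal S$, and for type I let it be supported in $\lambda\le k_n-\delta$. Then $\Pi^\perp f_nP^\perp$ and $P^\perp f_n\Pi^\perp$ tend to zero in the Hilbert–Schmidt norm.

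*Proof.* Weak convergence follows from the van der Corput and Riemann–Lebesgue lemmas.

For type I and $y\ge0$, let $\Phi=\lambda y-\theta$. On the support of $f_n$ we have $\Phi'\ge y+2\delta t_n$ and $|\Phi''|\le\Phi'/\delta$, while $\Phi'''=0$. Two integrations by parts give

$$
\Big|\int f_ne^{i\Phi}d\lambda\Big|\le C(y+2\delta t_n)^{-2}.
$$

For type II, absorb $e^{-i\lambda^2t_n}$ into $f_n$ to get the bound $C(y+|x_n|)^{-2}$.

These integrals are the Hankel kernels of $Pu^{-1}f_nP^\perp$. This proves the first Hilbert–Schmidt statement, and the second follows by taking adjoints.

The same bounds give $\Pi h,\tilde\Pi h\to h$ when $\hat h\in C_c^\infty(-\infty,k)$. With signs reversed they give $\Pi h,\tilde\Pi h\to0$ when $\hat h\in C_c^\infty(k,\infty)$. Such functions span a dense subspace. ∎

**Lemma 2.** There are $\varepsilon_0$, $t_0$ and $C$ such that the operator

$$
A=1+P\rho^+m\,\Pi\,m\rho^-P,\qquad m=1-\alpha+\alpha\,m_{-x/2t},
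$$

satisfies $\|A^{-1}\|\le C$ for all $t\ge t_0$, $x\in\mathbb R$, $\varepsilon\le\varepsilon_0$ and $\alpha\in[0,1]$. With $m=1$, such a bound also holds for bounded $t$ and sufficiently negative $x$.

*Proof.* The operator $A-1$ is compact. If the lemma fails, there are therefore an escaping sequence, $\varepsilon_n\to0$, $\alpha_n\to\alpha$ and unit vectors $h_n$ with $Ah_n\to0$. The multipliers $m$ converge almost everywhere, with limit $1$ on $\lambda<k$. By Lemma 1,

$$
A\to W_k^+,\qquad u^{-1}Au\to1+\chi_k\rho^+P^\perp\rho^-\chi_k
$$

strongly, together with the adjoints. Both limits are invertible by (A2). For the second one we use that $1+XY$ and $1+YX$ are invertible simultaneously. It follows that

$$
h_n\rightharpoonup0,\qquad u^{-1}h_n\rightharpoonup0. \tag{9}
$$

Property (9) is preserved by $P$, $\Pi$, $m$ and fixed multipliers. Indeed, these operators and their conjugates by $u$ converge strongly together with their adjoints.

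Let $c$ be continuous on $\mathbb R\cup\{\infty\}$. Then $[c,P]$ is compact, and $[c,\Pi]=u[c,P^\perp]u^{-1}$. So both commutators send every bounded sequence satisfying (9) to zero in norm. Therefore

$$
Ah_n=h_n+\rho^+\rho^-Yh_n+o(1),\qquad Y=Pm\Pi mP .
$$

The operator $Y$ acts componentwise, and $0\le Y\le1$. By (A1),

$$
C_0=\sup\big\{\|(1+z\rho^+\rho^-(\lambda))^{-1}\|:\ \lambda\in\mathbb R\cup\{\infty\},\ 0\le z\le1\big\}<\infty .
$$

Choose a finite continuous partition $\sum\omega_i^2=1$ of $\mathbb R\cup\{\infty\}$ such that, on the support of $\omega_i$, the matrix $\rho^+\rho^-$ is within $1/(2C_0)$ of one of its values $c_i$. Then

$$
(1+c_iY)\,\omega_ih_n=-(\rho^+\rho^--c_i)\,\omega_iYh_n+o(1).
$$

The spectral theorem gives $\|(1+c_iY)^{-1}\|\le C_0$. Summing the squared norms over $i$ yields $1\le\frac14+o(1)$, a contradiction. ∎

Lemma 2 has two consequences.

- Take $\alpha=0$. The inverses $\mathcal R^\pm=(1+H_0^\pm H_0^\mp)^{-1}$ are uniformly bounded and converge strongly to $\mathcal R_k^\pm$ along escaping sequences. In particular the $\mathcal R_k^\pm$ are uniformly bounded, so $G(k)$ is continuous on $[-\infty,\infty]$.
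- Take $\alpha=1$, fix $\varepsilon\le\varepsilon_0$ and $k$, and let $t\to\infty$. The operators $1+Pm_k^2\rho^+\rho^-P$ and $1+P^\perp m_k^2\rho^-\rho^+P^\perp$ are strong limits, together with their adjoints, of operators with uniformly bounded inverses. So they are invertible, and $\mathcal E(k)\ne0$.

**Lemma 3.** Let $\rho_n^\pm\to\rho_*^\pm$ in $\mathcal S$, where $\rho_*^\pm$ satisfies (A1). Take an escaping sequence, and for type I assume that $\rho_n^\pm$ is supported in $\lambda\le k_n-\delta$. Then

$$
\det(1+P\rho_n^+\Pi\rho_n^-P)\,\exp\Big(\frac1{2\pi}\int\theta'\operatorname{tr}\operatorname{Log}(1+\rho_n^+\rho_n^-)\,d\lambda\Big)\longrightarrow e^{\kappa(\rho_*^\pm)}\mathcal E(\rho^\pm_*).
$$

*Proof.* We drop the subscripts. Evaluate $g$ and $h_\alpha(z)=((1+z)^\alpha-1)/z$ at $z=\rho^-\rho^+$, and put

$$
K_\alpha=P\rho^+h_\alpha\Pi\rho^-P,\qquad Y=P\rho^+g\,\Pi\rho^-P .
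$$

Then $K_0=0$, and $K_1$ is the operator in the statement. Since $\partial_\alpha h_\alpha=g+h_\alpha\ell^-$,

$$
\partial_\alpha\big[(1+K_\alpha)e^{-\alpha Y}\big]=(U_\alpha+V_\alpha)e^{-\alpha Y},
$$

where

$$
U_\alpha=(P\rho^+h_\alpha\Pi\rho^-P^\perp)(P^\perp\rho^+g\,\Pi\rho^-P),\qquad V_\alpha=P\rho^+h_\alpha\Pi^\perp\ell^-\Pi\rho^-P .
$$

By Lemma 1, each factor of $U_\alpha$ converges in the Hilbert–Schmidt norm. Hence, in trace norm,

$$
U_\alpha\to P(e^{\alpha\ell^+}-1)P^\perp\ell^+P .
$$

The operator $P\ell^-P^\perp$ is of trace class, and $\chi_k=1$ on the supports of the limit symbols. So, again in trace norm,

$$
u^{-1}V_\alpha u=\tilde\Pi\rho^+h_\alpha P\ell^-P^\perp\rho^-\tilde\Pi\to\rho^+h_\alpha P\ell^-P^\perp\rho^- .
$$

Moreover, $Y\to P\ell^+P$ and $u^{-1}Yu\to\rho^+gP^\perp\rho^-$ strongly, together with the adjoints. Integrating over $\alpha$, we obtain in trace norm

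$$
(1+K_1)e^{-Y}=1+Z_1+uZ_2u^{-1}+o(1).
$$

Here $1+Z_1$ is the operator (7) for $(P,\ell^+)$, and

$$
Z_2=\Big(\int_0^1\rho^+h_\alpha P\ell^-P^\perp e^{-\alpha P^\perp\ell^-P^\perp}d\alpha\Big)P^\perp\rho^- .
$$

Moving the last factor to the front shows that $\det(1+Z_2)=\mathcal E_{P^\perp}(\ell^-)$. Since $u\to0$ weakly, $Z_1uZ_2\to0$ in trace norm. Thus

$$
\det(1+K_1)\,e^{-\operatorname{tr}Y}\to\mathcal E(\rho_*^\pm).
$$

It remains to compute

$$
\operatorname{tr}Y=\int_0^\infty y\operatorname{tr}\big[(\rho^+gu)^\vee(y)\,(\rho^-u^{-1})^\vee(-y)\big]dy .
$$

By Lemma 1, the same integral over $y<0$ tends to zero. By Parseval's identity, the integral over the whole line equals

$$
\frac i{2\pi}\int\operatorname{tr}\big[(\rho^+gu)'\rho^-u^{-1}\big]d\lambda=-\frac1{2\pi}\int\theta'\operatorname{tr}\ell^+d\lambda+\kappa(\rho^\pm).\qquad∎
$$

Now put

$$
\tau_c=\det(1+H_0^+H_0^-),\qquad \mu(x,t)=-\frac1{2\pi}\int\theta'\operatorname{tr}\ell^+d\lambda .
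$$

Logarithms of determinants are always continued in $x$ from the value $0$ at $x=+\infty$.

**Lemma 4.** For all large $t$, the function $\tau_c(\cdot,t)$ has no zeros, and

$$
\lim_{x\to-\infty}(\log\tau_c-\mu)=\kappa(\rho^\pm)+\big[\log\mathcal E(k)\big]_{-\infty}^{+\infty}.
$$

*Proof.* Fix $t\ge t_0$ and let $\tau_\alpha(x)=\det A$, with $A$ as in Lemma 2. This function is continuous in $(\alpha,x)$ and never zero, and $\tau_0=\tau_c$.

As $x\to+\infty$, $\tau_\alpha\to1$ uniformly in $\alpha$, because the symbols $m\rho^\pm e^{\pm i\lambda^2t}$ are bounded in $\mathcal S$.

As $x\to-\infty$, $m\rho^\pm\to\rho^\pm$ in $\mathcal S$ faster than any power of $|x|$. Lemma 3, for type II, then gives $\tau_\alpha e^{-\mu}\to e^{\kappa}\mathcal E(+\infty)\neq0$, uniformly in $\alpha$. So the limit of $\log\tau_\alpha-\mu$ is continuous in $\alpha$ and takes values in a discrete set. It is therefore independent of $\alpha$.

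Take $\alpha=1$ and $k=-x/2t$. Let $\mu_k$ and $\kappa_k$ be formed from $m_k\rho^\pm$. By Lemma 3, for type I, the quotient

$$
\tau_1\big/\big(e^{\mu_k+\kappa_k}\mathcal E(k)\big)
$$

tends to $1$ as $t\to\infty$, uniformly in $x$. For fixed $t$ it tends to $1$ at both ends of the line. So for large $t$ its logarithm has zero increment along the line. As $x$ runs from $+\infty$ to $-\infty$, $k$ runs from $-\infty$ to $+\infty$, and the formula follows. ∎

### 4.3. The discrete spectrum and the proof of the theorem

**Step 1: separation of the solitons.** We have

$$
\tau=\det\begin{pmatrix}1&H^+\\-H^-&1\end{pmatrix},\qquad 
\begin{pmatrix}1&H_0^+\\-H_0^-&1\end{pmatrix}^{-1}=\begin{pmatrix}\mathcal R^+&-H_0^+\mathcal R^-\\H_0^-\mathcal R^+&\mathcal R^-\end{pmatrix},
$$

and $H^\pm-H_0^\pm=\sum_{j\in I^\pm}E_j\mathbf v_j\langle\mathbf w_j,\cdot\rangle$. Wherever $\tau_c\neq0$, the formula for a finite rank perturbation gives

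$$
\tau=\tau_c\tau_d,\qquad \tau_d=\sum_{S\subset I}E_S\det\tilde G_S(x,t). \tag{10}
$$

For $j\in I^\pm$, the entries of $\tilde G$ are

$$
\tilde G_{ij}=\pm\langle\mathbf w_i,\mathcal R^\pm\mathbf v_j\rangle\quad(i\in I^\mp),\qquad 
\tilde G_{ij}=\langle\mathbf w_i,H_0^\mp\mathcal R^\pm\mathbf v_j\rangle\quad(i\in I^\pm).
$$

Along an escaping sequence, $\mathcal R^\pm\to\mathcal R_k^\pm$ strongly and $H_0^\pm\to0$ weakly. Hence $\tilde G\to G(k)$. In particular, $\tilde G(x,t)-G(-x/2t)\to0$ as $t\to\infty$, uniformly in $x$.

For $t\ge t_0$, every $x$-derivative of $\tilde G$ is uniformly bounded. This holds because the $x$-derivatives of $H_0^\pm$ have bounded symbols.

**Step 2: the degree.** Put $\Theta=\mu+i\sum_j\sigma_j\theta(\lambda_j)$, a linear form in $(x,t)$. Uniformly for bounded $t$, we have $\tau\to1$ as $x\to+\infty$. By (10) and Lemma 3,

$$
\tau e^{-\Theta}\to e^{\kappa}\mathcal E(+\infty)D_d(+\infty)\ne0\qquad(x\to-\infty). \tag{11}
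$$

This proves the first part of (i).

For regular $t$, let $X(t)=\lim_{x\to-\infty}(\log\tau-\Theta)$. Follow $\log\tau$ around a long rectangle. Since the limit in (11) does not depend on $t$, we get

$$
2\pi i\,N(t)=X(t)-X(0). \tag{12}
$$

By part (a) of the Proposition,

$$
\log\tau(x,0)=\int y\operatorname{tr}q_0^+q_0^-\,dy-x\int\operatorname{tr}q_0^+q_0^-\,dy+o(1)\qquad(x\to-\infty).
$$

Comparison with (11) gives $X(0)=\int x\operatorname{tr}q_0^+q_0^-\,dx$.

**Step 3: between the strips.** Let $y_\nu=x+2\zeta_\nu t=2t(\zeta_\nu-k)$, where $k=-x/2t$. Consider the region $y_\nu\le-R$, $y_{\nu+1}\ge R$, with one condition omitted when $\nu=0$ or $\nu=d$. There $E_{S_\nu}$ dominates all other terms of (10), and

$$
\tau_d/E_{S_\nu}=D_\nu(k)+O(e^{-cR})+o(1)\qquad(t\to\infty), \tag{13}
$$

with $c=\min\eta_j$. By (A3), this is nonzero for large $R$ and $t$. Together with Lemma 4, this proves the rest of (i).

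**Step 4: inside the strips.** For $j\in I_\nu$,

$$
E_j=e^{-\eta_jy_\nu-i\sigma_j\eta_j^2t}\,e^{i\sigma_j(\zeta_\nu y_\nu-\zeta_\nu^2t)}.
$$

The second factors cancel in every balanced product, and the unbalanced minors of $G$ vanish. Hence, for $|y_\nu|\le R$,

$$
\tau_d/E_{S_{\nu-1}}=f_\nu(y_\nu,t)+o(1),\qquad \log E_{I_\nu}=-y_\nu\sum_{j\in I_\nu}\eta_j-i\Omega_\nu t. \tag{14}
$$

Here $\log E_j$ means $i\sigma_j\theta(\lambda_j)$. Under the hypothesis of (ii), it follows that $t$ is regular.

Now follow $\log\tau_d$ from $x=+\infty$ to $x=-\infty$, subtracting $\log E_{S_\nu}$ in the $\nu$-th region of Step 3. By (13), that region contributes $[\log D_\nu]_{\zeta_\nu}^{\zeta_{\nu+1}}$. By (14), crossing the $\nu$-th strip contributes $\Lambda_\nu(t)+i\Omega_\nu t$. The errors are $O(e^{-cR})+o(1)$. Adding Lemma 4, we obtain

$$
X(t)=\mathcal X+\sum_\nu\big(\Lambda_\nu(t)+i\Omega_\nu t\big) \tag{15}
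$$

up to an error of the same size.

We have $e^{\Lambda_\nu+i\Omega_\nu t}=D_\nu(\zeta_\nu)/D_{\nu-1}(\zeta_\nu)$. Therefore the exponential of each side of (15) equals the constant in (11). So the error lies in $2\pi i\mathbb Z$, and it vanishes once $R$ and $t$ are large. With (12), this proves (8).

**Step 5: proof of (iii).** Let $h=\tau_d/E_{S_{\nu-1}}$. We claim that the increment of $\arg h$ across the $\nu$-th strip is bounded, uniformly over all large times at which $h$ has no zero there.

Suppose that it is unbounded along $t_n\to\infty$. Pass to a subsequence on which all $e^{i\eta_j^2t_n}$ converge. By (14) and the derivative bounds of Step 1, the functions $h/D_{\nu-1}(\zeta_\nu)$ converge in $C^\infty[-R,R]$ to an exponential sum with constant term $1$.

The real part of this sum is analytic and not identically zero. By Rolle's theorem, the real parts of the converging functions have a bounded number of zeros. Between consecutive zeros the argument changes by at most $\pi$. This contradiction proves the claim.

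Repeating Step 4 with this bound gives $N(t)=\frac t{2\pi}\sum\Omega_\nu+O(1)$.

Finally, suppose that the $\nu$-th strip contains no zero for $t_1\le t\le t_2$, with $t_1$ large. The total increment of $\arg h$ around this parallelogram is zero. By the claim and (13), it is bounded on three of the sides. On the side $y_\nu=-R$ it is $-\Omega_\nu(t_2-t_1)+O(1)$. Hence $|\Omega_\nu|(t_2-t_1)$ is bounded. ∎

### 4.4. Examples

**Example 1 (solitons with radiation).** Suppose that each $I_\nu$ consists of one upper and one lower eigenvalue, and put $z_\nu=D_\nu(\zeta_\nu)/D_{\nu-1}(\zeta_\nu)$. Then $f_\nu$ has two terms, and $\Lambda_\nu=\operatorname{Log}(z_\nu e^{-i\Omega_\nu t})$. Formula (8) becomes

$$
N(t)=N_0+\sum_\nu\Big\lfloor\frac{\Omega_\nu t+\pi-\operatorname{Arg}z_\nu}{2\pi}\Big\rfloor,
$$

where

$$
2\pi i\,N_0=\mathcal X-\int x\operatorname{tr}q_0^+q_0^-\,dx+\sum_\nu\operatorname{Log}z_\nu .
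$$

For the one-soliton of [1] we have $N_0=0$, and the formula counts its periodic collapses. If all $\Omega_\nu=0$ and no $z_\nu$ is negative, then the collapses with $t>0$ form a bounded set of total degree $N_0$.

**Example 2 (the scalar equation).** Let $s=p=1$, with no eigenvalues. Then

$$
\ell^\pm=\ell=-\operatorname{Log}(1-b^+b^-),\qquad \log a^-=-\int_0^\infty\check\ell(y)e^{-i\lambda y}dy .
$$

Split $\ell$ into its two analytic parts. Use the identity $\det(e^Xe^Ye^{-X-Y})=e^{\frac12\operatorname{tr}[X,Y]}$, valid when $[X,Y]$ is of trace class [7]. This gives

$$
\log\mathcal E(\rho^\pm)=\int_0^\infty y\,\check\ell(y)\check\ell(-y)\,dy .
$$

The same formula holds for every cut-off, so this expression is the increment of $\log\mathcal E(k)$. On the other hand,

$$
\kappa=\frac1{2\pi i}\int\ell\,\Big(\frac{(b^-)'}{b^-}-\frac{(a^-)'}{a^-}\Big)d\lambda .
$$

The term containing $a^-$ equals $-\log\mathcal E(\rho^\pm)$. Thus (8) reduces to (2).

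**Example 3 (arbitrarily large index).** We construct data for (1) with $a^\pm\equiv1$ and large $N$. Take $0\le\rho^+\in C_c^\infty(0,\infty)$ and $\rho^-(\lambda)=\beta\rho^+(-\lambda)$, with no eigenvalues. Then $\rho^+\rho^-=0$ and $H^-=\beta H^+$ at $t=0$.

Put $d\varpi=\rho^+d\lambda/2\pi$. Insert a damping factor $e^{-\epsilon y}$ in $H^+$, factor the result through $L^2(\varpi)$, and let $\epsilon\to0$. This gives

$$
\tau(x,0)=\det(1-\beta\,\Gamma_x^2),\qquad \Gamma_x(\lambda_1,\lambda_2)=\frac{e^{i\lambda_2x}}{\lambda_1+\lambda_2}\quad\text{on }L^2(\varpi).
$$

This function is entire. It tends to $1$ at infinity in the closed upper half-plane, because the kernel of $\Gamma_x^2$ tends to zero uniformly there.

Let $\varpi$ concentrate at $\lambda=1$ with total mass $c>2$. Then $\tau(x,0)$ converges locally uniformly to $1-\beta c^2e^{2ix}/4$, which has infinitely many zeros in the upper half-plane. By Hurwitz's theorem, the number $Z$ of zeros of $\tau(\cdot,0)$ in that half-plane can be made as large as we wish.

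Replacing $\rho^+$ by $e^{h\lambda}\rho^+$ shifts all zeros by $ih$. For a suitable small $h>0$ there are then no real zeros.

The jump matrix is invariant under $\sharp$ with $B=\operatorname{diag}(1,-\beta)$. So $M^\sharp=M$, the reconstructed $Q_0$ satisfies (4), and therefore $Q_0\in\mathcal S$. To find its scattering matrix, use $\phi=\psi^\sharp$ and apply $\sharp$ to

$$
M^+e^{-i\lambda xJ}=\psi\begin{pmatrix}1&0\\\rho^+&1\end{pmatrix}.
$$

The result is $a^\pm\equiv1$ and $b^\pm=\rho^\pm$.

Now $\mathcal X=0$, and the argument principle gives $X(0)=-2\pi iZ$. Hence $N=Z$. These solutions must blow up, although all the integrals of motion generated by $a^\pm$ are those of the zero solution.

The data embed in Example A along an eigenvector of $\beta$. They embed in Example B, with $\beta=1$, along a unit vector $e$ satisfying $(e,s_0e)=0$; the index is then multiplied by $\operatorname{rank}\gamma(e)$.

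The absence of zeros of $\det a^\pm$, together with (A1) and (A2), is an open condition on $Q_0$. The integer $N$ depends continuously on the data, so it is locally constant. Both models therefore have open sets of soliton-free data that blow up with arbitrarily large index.

## 5. Conclusions

We have counted the collapses of the nonlocal NLS equations of types **A.III** and **BD.I** for data containing solitons and radiation. Equal numbers of eigenvalues in the two half-planes, as proposed in [10], do not ensure regularity. Within the class (A0)–(A3), a global solution must satisfy two further conditions. On each vertical line, the sums of $(\operatorname{Im}\lambda_j)^2$ over the upper and the lower eigenvalues must agree. In addition, the integer in (8) must vanish. The second condition is not determined by the eigenvalues, and it is already nontrivial for (1).

The count is signed, so its vanishing does not exclude collapses that cancel in pairs. Some other questions also remain outside the present argument:

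- Eigenvalues that are not balanced on vertical lines. These require the size of the entries of $\tilde G$ that we only showed to be $o(1)$.
- Spectral singularities, multiple poles, and data violating (A1)–(A3).
- The two exceptional Hermitian symmetric spaces, whose equations cannot be written in the form (3).
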